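\documentclass[11pt,letterpaper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathsf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cp}{\operatorname{cap}}

\title{Disconnection time of large cylinders by strongly biased random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

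\begin{abstract}
Let $T_N$ be the first time at which a random walk with vertical drift $\Delta$ disconnects the cylinder $(\Z/N\Z)^d\times\Z$, $d\ge2$. For $\Delta=N^{-d\alpha}$ and $1/d<\alpha<1$, Li, Liu and Wang proved that $\log T_N\sim\frac{u_*}{d+1}N^{d(1-\alpha)}$, where $u_*$ is the critical level of random interlacements, and they predicted a phase transition at $\alpha=1/d$. We show that the same formula holds for all $0<\alpha<1$. More generally, we determine the leading order of $\log(\Delta^2T_N)$ for every drift $\Delta\gg N^{-d}$ bounded away from $1$, constant drifts included. When $N^d\Delta\gg\log N$, we also show that $T_N$ divided by its mean is asymptotically exponential.
\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

This paper concerns the time that a biased random walk needs to cut a large discrete cylinder in two. For simple random walk, Dembo and Sznitman \cite{DS06} showed that this time is $N^{2d+o(1)}$. Sznitman \cite{Szn09a,Szn09b} related it to random interlacements, and Li, Liu and Wang \cite{LLW24} found its limit law. Windisch \cite{Win08} discovered that a sufficiently large drift makes the time stretched exponential. Its logarithmic asymptotics were obtained in \cite{LLW24} for drifts polynomially smaller than $1/N$. Here we treat all larger drifts as well, up to constant ones.

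We begin with the model. Let $d\ge2$, $\T=(\Z/N\Z)^d$ and $\EE=\EE_N=\T\times\Z$, with the nearest-neighbour graph structure. For $\Delta\in(0,1)$, let $(X_n)_{n\ge0}$ be the walk started at $0$ that jumps
\begin{equation}\label{eq:p}
\text{up with probability }\tfrac{1+\Delta}{2d+2},\qquad\text{down with probability }\tfrac{1-\Delta}{2d+2},
\end{equation}
and to each horizontal neighbour with probability $\frac1{2d+2}$. We write $P$ and $E$ for its law and expectation. A finite set $K$ \emph{disconnects} $\EE$ if every path from $\T\times(-\infty,-M]$ to $\T\times[M,\infty)$ meets $K$ when $M$ is large. The disconnection time is
\[
T_N=\inf\{n\ge0:X_{[0,n]}\text{ disconnects }\EE\}.
\]
Let $u_*\in(0,\infty)$ be the critical level for percolation of the vacant set of random interlacements on $\Z^{d+1}$, introduced in \cite{Szn10}. Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{DGRST23} proved that this phase transition is sharp. Their theorem, recalled in Section~\ref{sec:RI}, is the only deep result that we use.

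\subsection{Main results}

Consider first $\Delta=N^{-d\alpha}$ with $0<\alpha<1$. For $d\ge3$ and $\eps>0$, Windisch \cite[Theorem~1.1]{Win08} proved that with probability tending to $1$,
\[
N^{d(1-\alpha-\varphi(\alpha))-\eps}\le\log T_N\le N^{d(1-\alpha)+\eps},
\]
for an explicit positive function $\varphi$, and asked whether $\varphi$ can be replaced by $0$. For $d\ge2$ and $1/d<\alpha<1$, Li, Liu and Wang \cite[Theorem~0.3]{LLW24} proved \eqref{eq:alpha} below. For $\alpha\le1/d$ they expected Windisch's upper exponent to be correct. Since horizontal mixing breaks down there, they also predicted a different prefactor, or even a different scaling factor \cite[Remark~9.2]{LLW24}. Our first theorem answers Windisch's question and shows that nothing changes at $\alpha=1/d$ to leading order.

\begin{theorem}\label{thm:alpha}
Let $d\ge2$, $0<\alpha<1$ and $\Delta=N^{-d\alpha}$. As $N\to\infty$,
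\begin{equation}\label{eq:alpha}
\frac{\log T_N}{N^{d(1-\alpha)}}\longrightarrow\frac{u_*}{d+1}\quad\text{in probability}.
\end{equation}
\end{theorem}

This is a special case of the next theorem, in which the drift need not be a power of $N$ and need not tend to $0$.

\begin{theorem}\label{thm:main}
Let $d\ge2$. There is a locally Lipschitz function $\sigma:(0,1)\to(0,\infty)$ with
\begin{equation}\label{eq:slope}
\lim_{\Delta\downarrow0}\frac{\sigma(\Delta)}\Delta=\frac{u_*}{d+1}
\end{equation}
and the following property. If $\Delta=\Delta_N$ satisfies $N^d\Delta_N\to\infty$ and $\limsup\Delta_N<1$, then
\begin{equation}\label{eq:main}
\frac{\log(\Delta_N^2T_N)}{N^d\sigma(\Delta_N)}\longrightarrow1\quad\text{in probability}.
\end{equation}
In particular, $N^{-d}\log T_N\to\sigma(\Delta)$ in probability for each fixed $\Delta\in(0,1)$.
\end{theorem}

The condition $N^d\Delta_N\to\infty$ cannot be dropped: for $\Delta=N^{-d}$, the variable $\Delta^2T_N$ has a non-degenerate limit law \cite[Theorem~0.3]{LLW24}. The factor $\Delta_N^2$ in \eqref{eq:main} matters only if $N^d\Delta_N$ is at most of order $\log N$. Outside this window we also identify the fluctuations.

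\begin{theorem}\label{thm:exp}
If $N^d\Delta_N/\log N\to\infty$ and $\limsup\Delta_N<1$, then $T_N/E[T_N]$ converges in law to an exponential variable with mean $1$.
\end{theorem}

\subsection{Sketch of proofs}

Put $D=d+1$ and $\Lambda=N^d\Delta$. Once the walk reaches a level $\T\times\{z\}$, the time it spends there is roughly exponential with mean $D/\Delta$. Raising the occupation density of the level to $u_*$ therefore has probability about $e^{-u_*\Lambda/D}$. The main task is to show that no other way of disconnecting is cheaper. A cut-time argument lets us work within a time window of polynomial length.

For small $\Delta$, we place thin vertical columns on a horizontal grid of mesh slightly larger than $\Delta^{-1/d}$. A disconnecting trace must block every column. Apart from very unlikely defects, this forces a box of occupation density about $u_*$ in each column. The criterion is modelled on the good boxes of \cite{Szn17}, which are also used in \cite{LLW24}. In place of the soft local time couplings of those papers we use a likelihood ratio bound, which is available because our boxes are tiny. Excursion sequences are also compared through likelihood ratios in \cite{Li26}, for a different purpose.

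Next we bound the probability of so many crowded boxes by the Feynman--Kac formula with an exponential weight, in the manner of \cite{Dav87}. The required quadratic form inequality is proved on each vertical line separately. It thus needs no horizontal mixing and holds whatever the heights of the boxes are. The mesh is chosen so that both the entropy of these heights and the price of the weight are small compared with $\Lambda$.

For the opposite bound we tilt the walk towards a level, as in \cite{LLW24}, and use the entropy method of \cite{LS14,Li17}. We do this only for polynomially small $\Delta$. Larger drifts are handled by gluing many disconnecting paths of a small cylinder into one disconnecting path of a large cylinder. This is an analogue of the subadditive construction of a surface tension, and it also produces the function $\sigma$.

\subsection{Organization of the article}

Section~\ref{sec:prelim} contains preliminaries and Section~\ref{sec:cut} the reduction to a polynomial time window. Section~\ref{sec:local} compares excursions with interlacement trajectories. Sections~\ref{sec:upper} and~\ref{sec:lower} bound the disconnection probability from above and below for small drifts. Section~\ref{sec:glue} compares cylinders of different sizes, and Section~\ref{sec:window} treats the window $\Lambda=O(\log N)$. The theorems are proved in Section~\ref{sec:end}.

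Constants $c,C$ are positive and may change from line to line. They depend on $d$ and on auxiliary parameters that have been fixed, such as $u$ and $\eps$, but never on $N$ or $\Delta$. Asymptotic statements hold along any sequence of pairs $(N,\Delta)$ with $N\to\infty$ that satisfies the stated hypotheses. ``With high probability'' means with probability tending to $1$.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}

We keep $D=d+1$ and $\Lambda=N^d\Delta$, assume that $N$ is large, and set
\[
\theta=\tfrac12\log\tfrac{1+\Delta}{1-\Delta}\ge\Delta.
\]
Points of $\EE$ are written $x=(y,z)$, and \emph{level} $z$ is $\T\times\{z\}$. The height of $X_n$ is $Z_n$. The probability that the walk ever descends $k$ levels below its starting point is $e^{-2\theta k}$. A disconnecting set meets every vertical line, and a level has a Hamiltonian path. Hence
\begin{equation}\label{eq:trivial}
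T_N\ge N^d-1\qquad\text{and}\qquad P[T_N\le N^d]\ge(2D)^{-N^d}.
\end{equation}

Let $(\bar X_s)_{s\ge0}$ be the continuous-time version of the walk, with jump rate $1$. For a function $V$, put $A_s(V)=\int_0^sV(\bar X_v)\,dv$. We identify measures with their mass functions and write $\mu(f)=\sum_x\mu(x)f(x)$. The closed $\ell^\infty$-ball is $B(x,R)$, and for $R\le N/3$ we identify it with a box of $\Z^D$. The average of $f$ over a finite set $Q$ is $f_Q$. Finally,
\[
\cE_Q(f)=\frac1{2D}\sum_{\text{edges }\{x,x'\}\subseteq Q}(f(x)-f(x'))^2,
\]
and we drop $Q$ when it is the whole graph.

\subsection{Potential theory and random interlacements}\label{sec:RI}

Let $\mathsf P_x$ and $\mathsf E_x$ refer to simple random walk on $\Z^D$, and let $g$ be its Green function. We write $H_B$, $\widetilde H_B$ and $T_U$ for the entrance time of $B$, the first return time to $B$ and the exit time from $U$. For finite $B$, put $e_B(x)=\mathsf P_x[\widetilde H_B=\infty]1_B(x)$, $\Cp(B)=\sum_xe_B(x)$ and $\bar e_B=e_B/\Cp(B)$. We recall from \cite[Theorem~4.3.1 and Section~6.5]{LL10} that
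\begin{equation}\label{eq:green}
g(x)=c|x|^{1-d}+O(|x|^{-1-d}),\qquad \mathsf P_x[H_B<\infty]=\sum_{x'}g(x-x')e_B(x').
\end{equation}
For $B=B(0,4L)$ one has (see \cite[(2.16)]{Law91})
\begin{equation}\label{eq:cap}
cL^{d-1}\le\Cp(B)\le CL^{d-1},\qquad e_B\ge c/L\ \text{ on the inner boundary of }B.
\end{equation}

In the interlacement process \cite{Szn10}, the labels of the trajectories that hit $B$ form a Poisson process of rate $\Cp(B)$ on $\mathbb R_+$. Followed from their first entrance in $B$, these trajectories are independent walks with law $\mathsf P_{\bar e_B}$, independent of the labels. The set $\mathcal I^u$ is the trace of the trajectories with label at most $u$, and $\V^u=\Z^D\setminus\mathcal I^u$.

\begin{theorem}[{\cite[Theorem~1.2]{DGRST23}}]\label{thm:sharp}
For all $R\ge1$, each of the following events has probability at least $1-Ce^{-R^c}$, with $C$ depending on the levels involved.
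\begin{enumerate}
\item[(i)] For $u>u_*$: no path in $\V^u$ joins $0$ to the inner boundary of $B(0,R)$.
\item[(ii)] For $0<u<u_*$: the set $\V^u\cap B(0,R)$ has a cluster of diameter at least $R/5$.
\item[(iii)] For $0<v<u<u_*$: any two clusters of $\V^u\cap B(0,R)$ of diameter at least $R/10$ are connected in $\V^v\cap B(0,2R)$.
\end{enumerate}
\end{theorem}

\subsection{Two functional inequalities}

\begin{lemma}\label{lem:hardy}
Let $B=B(x,4L)$ and $Q=B(x,R)$, with $10L\le R\le N/3$. For every $f$,
\[
\bar e_B\big((f-f_Q)^2\big)\le CL^{1-d}\cE_Q(f).
\]
\end{lemma}

\begin{proof}
Work in $\Z^D$ and put $h=\mathsf P_\cdot[H_B<\infty]>0$. For finitely supported $\phi$, sum the inequality
\[
(\phi(x)-\phi(x'))^2\ge(h(x)-h(x'))\Big(\frac{\phi(x)^2}{h(x)}-\frac{\phi(x')^2}{h(x')}\Big)
\]
over all edges. The generator applied to $h$ is $-e_B$, and $h=1$ on $B$, so we get $\cE(\phi)\ge e_B(\phi^2)$. Take $\phi=\chi\cdot(f-f_Q)$, where $\chi$ is $C/R$-Lipschitz, equals $1$ on $B$ and vanishes off $B(x,R-1)$. Then $\cE(\phi)\le C\cE_Q(f)+CR^{-2}\sum_Q(f-f_Q)^2$. The Poincar\'e inequality in $Q$ and \eqref{eq:cap} finish the proof.
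\end{proof}

Let $F\subset\Z$ be finite. Call an edge \emph{active} if it joins levels $z$ and $z+1$ for some $z\in F$. Put $\rho_e=\sqrt{1-\Delta^2}$ for active edges and $\rho_e=1$ for the others. For $e=\{x,x'\}$ define
\[
q_e(f)=f(x)^2+f(x')^2-2\rho_ef(x)f(x'),\qquad \cQ_F(f)=\frac1{2D}\sum_eq_e(f).
\]
Note that $\cQ_F\ge\sqrt{1-\Delta^2}\,\cE$ and $\cQ_\emptyset=\cE$.

\begin{lemma}\label{lem:FK}
Suppose that $V$ is bounded and $\sum_xV(x)f(x)^2\le\cQ_F(f)$ for all real $f\in\ell^2(\EE)$. Then for all $s\ge0$ and $x\in\EE$,
\[
E\big[e^{A_s(V)};\bar X_s=x\big]\le e^{\theta|F|}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a function of the height with $\psi(z+1)-\psi(z)=\theta1_F(z)$. Let $p$ be the kernel \eqref{eq:p}, and let $G(x,x')=p(x,x')e^{\psi(x)-\psi(x')}-1_{x=x'}$. For each edge $e=\{x,x'\}$ we have $G(x,x')+G(x',x)=\rho_e/D$. Hence $\langle f,Gf\rangle=-\cQ_F(f)$, and $e^{s(G+V)}$ is a contraction of $\ell^2(\EE)$. By the Feynman--Kac formula, its $(0,x)$ entry is $e^{\psi(0)-\psi(x)}E[e^{A_s(V)};\bar X_s=x]$.
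\end{proof}

\section{Reduction to a polynomial time window}\label{sec:cut}

In this section we show that the behaviour of $T_N$ is governed by
\[
I_N=I_N(\Delta)=-\log P[T_N\le N^{5d}].
\]

\begin{proposition}\label{prop:reduce}
\emph{(i)} For all $\Delta\in(0,1)$ and all integers $t\ge1$,
\begin{equation}\label{eq:reduce}
e^{-I_N}\le N^{5d}\big(P[T_N\le t]+Ce^{-c\Delta^3t}\big).
\end{equation}
\emph{(ii)} If $\Delta\ge N^{-d}$ and $I_N/\log N\to\infty$, then $\log T_N/I_N\to1$ in probability, and $T_N/E[T_N]$ converges in law to an exponential variable with mean $1$.
\end{proposition}

We use a regeneration time of the type introduced in \cite{SZ99}. Let $\tau$ be the first $n\ge1$ such that $Z_k<Z_n<Z_l$ whenever $k<n<l$.

\begin{lemma}\label{lem:tau}
For all $\Delta\in(0,1)$ and $t\ge1$, $P[\tau>t]\le Ce^{-c\Delta^3t}$.
\end{lemma}

\begin{proof}
Make a first trial on reaching level $1$. A trial made on first reaching level $z$ succeeds if all later heights exceed $z$. This has probability $\frac{1+\Delta}{2D}(1-e^{-2\theta})=\Delta/D$. If it fails, let $z+M$ be the greatest height reached before the walk is again on level $z$ or lower, and make the next trial on reaching level $z+M+1$. We have $P[\text{failure},M\ge k]\le e^{-2\Delta k}$. For $\lambda=c\Delta^2$ with $c$ small,
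\[
E\big[e^{\lambda(M+1)}-1;\text{failure}\big]\le(e^\lambda-1)\sum_{k\ge0}e^{(\lambda-2\Delta)k}\le\frac{\Delta}{2D}.
\]
So $E[e^{\lambda(M+1)};\text{failure}]\le1-\Delta/(2D)$. Summing over the number of failures gives $E[e^{\lambda Z_\tau}]\le2e^\lambda$. If $\tau>t$, then $Z_t<Z_\tau$. Thus either $Z_\tau>\Delta t/(2D)$ or $Z_t\le\Delta t/(2D)$. Markov's inequality bounds the first event and Hoeffding's inequality the second.
\end{proof}

\begin{lemma}\label{lem:recent}
For $1\le t\le n$, $P[T_N=n,\ X_{[n-t,n]}\text{ does not disconnect }\EE]\le P[\tau>t]$.
\end{lemma}

\begin{proof}
The process $(X_n-X_{n-k})_{k\le n}$, continued by independent steps, has the law of $X$. Suppose that its regeneration time $\tau'$ is at most $t$, and put $m=n-\tau'$. Then $X$ is strictly below level $Z_m$ before time $m$, and strictly above it during $(m,n]$. This level stays connected when $X_m$ is removed.

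If neither $X_{[0,m]}$ nor $X_{[m,n]}$ disconnects, then the level can be reached from far below and from far above without meeting $X_{[0,n]}$, so $X_{[0,n]}$ does not disconnect. On $\{T_N=n\}$ the set $X_{[0,m]}$ does not disconnect. Hence $X_{[m,n]}\subseteq X_{[n-t,n]}$ does.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
The two lemmas give, for all $n$ and $t$,
\[
P[T_N=n]\le P[T_N\le t]+Ce^{-c\Delta^3t}.
\]
Summing over $n$ proves (i).

For (ii), take $t=N^{5d}$, so that $\Delta^3t\ge N^{2d}$. By \eqref{eq:trivial}, $P[T_N=n]\le2e^{-I_N}$ for all $n$. Let $S(n)=P[T_N>n]$. The Markov property gives $S(n+n')\le S(n)S(n')$. Therefore
\[
1-S(n)\le2ne^{-I_N},\qquad S(n)\le\exp\big(-\lfloor n/t\rfloor e^{-I_N}\big),
\]
which proves the first claim.

The event that $T_N>n$ and $X_{[n,n+n']}$ does not disconnect has probability $S(n)S(n')$. On it, either $T_N>n+n'$, or $T_N=n+k$ for some $k\ge1$ such that $X_{[n,n+k]}$ does not disconnect. By Lemma~\ref{lem:recent}, uniformly in $n$ and $n'$,
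\[
0\le S(n)S(n')-S(n+n')\le2te^{-I_N}+\sum_{k>t}Ce^{-c\Delta^3k}\longrightarrow0.
\]
Let $b_N=\min\{n:S(n)\le1/e\}$. The atoms of $T_N$ are uniformly small, so $S(b_N)\to1/e$, and the last display gives $S(\lfloor xb_N\rfloor)\to e^{-x}$ for rational $x>0$. Finally, $S(kb_N)\le e^{-k}$ yields uniform integrability, whence $E[T_N]/b_N\to1$.
\end{proof}

\section{Excursions in small boxes}\label{sec:local}

In this section we turn Theorem~\ref{thm:sharp} into criteria for disconnection and non-disconnection in terms of occupation times. Here and in Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:window} we assume that $\Delta\to0$ and $\Delta\ge N^{-d}$. Set
\[
L=\lfloor\Delta^{-1/(2d(d+1))}\rfloor,\qquad r=L^{d+1},\qquad B_x=B(x,4L),\qquad U_x=B(x,r),
\]
and write $B=B_0$ and $U=U_0$. Then
\begin{equation}\label{eq:scales}
r\le\Delta^{-1/(2d)}\le\sqrt N,\qquad\Delta r\le L^{1-d},\qquad\Delta^2r^{d+1}\le1.
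\end{equation}

\subsection{A likelihood ratio bound}

An \emph{excursion} at $x$ runs from an entrance into $B_x$ until the next exit from $U_x$. Its \emph{mark} consists of its trace in $B_x$, translated by $-x$, and its \emph{load}, which is the time integral of $e_{B_x}$ along it.

Let $\nu$ be the law of the mark of an entire continuous-time simple random walk on $\Z^D$ started from $\bar e_B$. By \eqref{eq:green}, $\sum_{x'}g(x-x')e_B(x')=1$ for $x\in B$. Hence the $k$-th moment of the load under $\nu$ is $k!$, and the load is exponential with mean $1$.

We say that a sequence of marks \emph{meets} a set $\mathcal A$ of finite sequences if one of its initial segments belongs to $\mathcal A$.

\begin{proposition}\label{prop:LR}
Let $U_{x_1},\dots,U_{x_k}$ be disjoint. Consider a nearest-neighbour Markov chain on $\EE$ with jump rate $1$, started outside these boxes, which on each of them jumps according to \eqref{eq:p} or as a simple random walk. Let $m\le2u_*\Cp(B)$, and let $\mathcal A_1,\dots,\mathcal A_k$ be measurable sets of sequences of at most $m$ marks. The probability that, for every $j$, the marks at $x_j$ meet $\mathcal A_j$ is at most
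\[
\prod_{j=1}^k\Big(C\,\nu^{\otimes m}[\text{the sequence meets }\mathcal A_j]\Big).
\]
\end{proposition}

\begin{proof}
Let $\Sigma=\{w:|w|_\infty=\lfloor\kappa r\rfloor\}$, where the constant $\kappa$ is so small that $g(w')\le g(w)/2$ for $w\in\Sigma$ and $w'\notin U$. We first show that for some $\delta\le CL^{1-d}$ and all $w\in\Sigma$, the chain started at $w$ satisfies
\begin{equation}\label{eq:oneexc}
\text{the law of the first mark, given }H_B<T_U,\text{ is at most }(1+\delta)\nu.
\end{equation}

Consider simple random walk. Let $x$ lie on the inner boundary of $B$, and let $|w|\asymp r$. Time reversal, \eqref{eq:green} and \eqref{eq:cap} give
\begin{align*}
\mathsf P_w[H_B<\infty,X_{H_B}=x]&=g(x-w)-\mathsf E_x\big[g(X_{\widetilde H_B}-w);\widetilde H_B<\infty\big]\\
&=g(w)e_B(x)+O(Lr^{-d})=g(w)e_B(x)\big(1+O(L^{1-d})\big).
\end{align*}
Apply this to $w\in\Sigma$ and to the exit point from $U$, and subtract. The result is
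\[
\mathsf P_w[H_B<T_U,X_{H_B}=x]=\gamma(w)e_B(x)\big(1+O(L^{1-d})\big),
\]
where $\gamma(w)=g(w)-\mathsf E_w[g(X_{T_U});T_U<H_B]\ge g(w)/2$. So the conditional entrance law is at most $(1+CL^{1-d})\bar e_B$, and $\mathsf P_w[H_B<T_U]\ge c(L/r)^{d-1}$. From the outside of $U$, the walk returns to $B$ with probability at most $C(L/r)^{d-1}\le CL^{1-d}$. If it does not return, the mark of the excursion is that of the entire walk. This proves \eqref{eq:oneexc} without drift.

With drift, the density of the path stopped at $T_U$ with respect to simple random walk lies between $e^{-C\Delta r}(1-\Delta^2T_U)$ and $e^{C\Delta r}$. Thus the probability of any event increases by a factor at most $e^{C\Delta r}$. Since $\mathsf E_w[T_U]\le Cr^2$, the probability of $\{H_B<T_U\}$ is at least
\[
e^{-C\Delta r}\big(1-C\Delta^2r^2(r/L)^{d-1}\big)\mathsf P_w[H_B<T_U].
\]
Now \eqref{eq:oneexc} follows from \eqref{eq:scales}.

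Split the trajectory into successive \emph{attempts}. Each runs from an entrance into one of the sets $x_j+\Sigma$ until the next exit from $U_{x_j}$. Every excursion lies in an attempt, and every attempt contains at most one excursion. For a sequence $\xi$ of $i\le m$ marks, put
\[
\phi_j(\xi)=(1+\delta)^{m-i}\,\nu^{\otimes(m-i)}\big[\xi':(\xi,\xi')\text{ meets }\mathcal A_j\big].
\]
Evaluate $\phi_j$ at the marks produced at $x_j$ during the first $n$ attempts, keeping only the first $m$ of them. By \eqref{eq:oneexc} and the strong Markov property, the product over $j$ is a nonnegative supermartingale in $n$. On the event in question it is eventually at least $1$. Since $(1+\delta)^m\le C$ by \eqref{eq:cap}, Fatou's lemma gives the claim.
\end{proof}

\subsection{Bad boxes and leaky boxes}

Fix $u\in(0,2u_*)\setminus\{u_*\}$ and $\eps\in(0,1/10)$, and put $m=\lfloor u\Cp(B)\rfloor$. For a sequence of $i\le m$ marks, let $\V$ be the set of points of $B$ that lie in none of their traces.

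\begin{definition}\label{def:bad}
Let $u<u_*$ and $\J\subseteq\Z^D$. The sequence is \emph{bad} if one of the following fails:
\begin{enumerate}
\item[(a)] $(\V\setminus\J)\cap B(0,L)$ contains a connected set of diameter at least $L/5$;
\item[(b)] any two connected subsets of $(\V\setminus\J)\cap B(0,2L)$ of diameter at least $L/5$ are joined by a path in $\V$;
\item[(c)] if $i=m$, the total load is at least $(1-\eps)m$.
\end{enumerate}
Let $u>u_*$. The sequence is \emph{leaky} if its total load exceeds $(1+\eps)m$, or if $i=m$ and $\V$ joins $0$ to the inner boundary of $B(0,L)$.
\end{definition}

\begin{lemma}\label{lem:rare}
Let $u<u_*$, let $\eta=(u_*-u)/3$, and let $\J$ be an independent copy of $\mathcal I^\eta$. Then a sequence with law $\nu^{\otimes m}$ has a bad initial segment with probability at most $Ce^{-L^c}$. For $u>u_*$, the same bound holds for leaky initial segments.
\end{lemma}

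\begin{proof}
The conditions on loads fail with probability at most $Ce^{-cm}$, since the loads are independent exponential variables. Realize the traces by the interlacement trajectories that hit $B$, with labels $v_1<v_2<\cdots$, and put $v_0=0$.

Let $u<u_*$ and fix $i\le m$. By the Poisson property, $(\V,\V\setminus\J)$ has the law of $(\V^{v_i}\cap B,\V^{v_i+\eta}\cap B)$. Except with probability $Ce^{-cm}$, we have $v_i\le u+\eta$. Then $[v_i,v_i+\eta]$ contains two consecutive positive multiples $v<v'$ of $\eta/2$, and $v'\le u+2\eta<u_*$. Condition (a) follows from the event in Theorem~\ref{thm:sharp}(ii) at level $u+2\eta$ with $R=L$. Condition (b) follows from the event in Theorem~\ref{thm:sharp}(iii) at levels $v<v'$ with $R=2L$. The number of possible pairs $(v,v')$ is bounded, and we sum over $i$.

For $u>u_*$, we have $v_m\ge(u+u_*)/2$ except with probability $Ce^{-cm}$, and Theorem~\ref{thm:sharp}(i) applies.
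\end{proof}

The \emph{column} over $y\in\T$ consists of the \emph{centres} $(y,kL)$, $k\in\Z$. Its \emph{tube} is the union of the boxes $U_x$ over these centres. When $u<u_*$, we attach to each column an independent copy $\J_y$ of $\mathcal I^\eta$, transported to its tube. A centre $x$ is \emph{bad} if its marks have a bad initial segment for $\J=\J_y-x$. When $u>u_*$, a point $x$ is \emph{leaky} if its marks have a leaky initial segment.

\begin{lemma}\label{lem:geom}
\emph{(i)} Let $u<u_*$, and suppose that $\bar X_{[0,s]}$ disconnects $\EE$. Every column whose tube contains neither $\bar X_0$ nor $\bar X_s$ has a centre $x$ such that $B_x$ is visited by time $s$, and $x$ is bad or
\begin{equation}\label{eq:heavy}
A_s(\bar e_{B_x})\ge(1-2\eps)u.
\end{equation}
\emph{(ii)} Let $u>u_*$. Suppose that for every $x$ on some level, $\bar X_0\notin U_x$, $x$ is not leaky and $A_s(\bar e_{B_x})>(1+\eps)u$. Then $\bar X_{[0,s]}$ disconnects $\EE$.
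\end{lemma}

\begin{proof}
(i) Suppose that there is no such centre, and write $x_k=(y,kL)$. No excursion in this column is in progress at time $s$. If $B_{x_k}$ has been visited, then by (c) fewer than $m$ excursions have occurred there. So (a) and (b) hold with $\V$ equal to the translate of $B_{x_k}\setminus\bar X_{[0,s]}$. Let $\mathcal C_k\subseteq B(x_k,L)$ be the set given by (a). If $B_{x_k}$ has not been visited, let $\mathcal C_k=B(x_k,L)$.

Both $\mathcal C_k$ and $\mathcal C_{k+1}$ lie in $B(x_k,2L)\cap B(x_{k+1},2L)$. If one of $B_{x_k},B_{x_{k+1}}$ is unvisited, they are joined inside it. Otherwise they are joined by (b). So the trace does not disconnect, a contradiction.

(ii) At each $x$ on the level, the first $m$ excursions have total load at most $(1+\eps)m<A_s(e_{B_x})$. They are therefore complete at time $s$, and no path from $x$ to distance $L$ avoids them. A path between the two ends of $\EE$ must cross the level.
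\end{proof}

\section{Unlikeliness of disconnection for small drifts}\label{sec:upper}

The goal of this section is the following lower bound on the cost of disconnection.

\begin{proposition}\label{prop:upper}
If $\Delta\to0$ and $\Lambda/\log N\to\infty$, then $\liminf I_N/\Lambda\ge u_*/D$.
\end{proposition}

Fix $u<u_*$ and $\eps\in(0,1/10)$. Set $t=\lceil N^d\Delta^{-3}\rceil$ and $s=2t$, and let $\mathcal N$ be the event that $\bar X$ makes at most $3t$ jumps by time $s$. Define
\[
R=\big\lfloor\big(\eps^{-1}\Delta^{-1}\log(1/\Delta)\big)^{1/d}\big\rfloor,\qquad b=(2R+1)^d,\qquad J=\lfloor N/(2R+1)\rfloor^d.
\]
Since $\log(1/\Delta)\le d\log N=o(\Lambda)$, we have $R=o(N)$. Consequently, for large $N$,
\begin{equation}\label{eq:J}
Jb\sim N^d,\qquad J\to\infty,\qquad c\Lambda\le J\log(1/\Delta)\le\eps\Lambda,\qquad r\le R\le1/\Delta.
\end{equation}
Choose $J$ points of $\T$ whose balls of radius $R$ are disjoint. We consider only the columns over these points. Their tubes are disjoint.

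For $\eps J\le k\le J$, let $\mathcal S_k$ be the family of sets $S$ of $k$ centres with the following two properties. The centres belong to distinct columns whose tubes avoid $0$, and some path of at most $3t$ steps from $0$ visits $B_x$ for all $x\in S$.

\begin{lemma}\label{lem:count}
For large $N$, $|\mathcal S_k|\le e^{6D\eps\Lambda}$.
\end{lemma}

\begin{proof}
Order the centres as the path visits their boxes, and record the successive displacements, starting from $0$. These are $Dk$ integers whose absolute values sum to at most $t'=3t+8DLk$. There are at most $2^{Dk}\binom{t'+Dk}{Dk}\le(Ct'/k)^{Dk}$ such lists. Now $t'/k\le C(b\Delta^{-3}+L)\le\Delta^{-5}$. So the number is at most $\Delta^{-6DJ}$, and \eqref{eq:J} applies.
\end{proof}

The next lemma is the central estimate. It is uniform in the heights of the centres.

\begin{lemma}\label{lem:heavy}
Uniformly over $k\ge(1-2\eps)J$ and $S\in\mathcal S_k$,
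\[
P\big[\mathcal N,\ \eqref{eq:heavy}\text{ holds for all }x\in S\big]\le\exp\big(-(1-8\eps)u\Lambda/D+o(\Lambda)\big).
\]
\end{lemma}

\begin{proof}
Put $h=\lceil1/(\eps\Delta)\rceil$, and let $F$ be the set of integers within distance $R+h$ of the height of a point of $S$. By \eqref{eq:J}, $\theta|F|\le CJ=o(\Lambda)$. For an active edge $e=\{x,x'\}$,
\begin{equation}\label{eq:edge}
q_e(f)\ge\Delta\,|f(x)^2-f(x')^2|,\qquad q_e(f)\ge\tfrac12\Delta^2\big(f(x)^2+f(x')^2\big).
\end{equation}
The first inequality follows from $(1-\Delta)a^2+(1+\Delta)a'^2\ge2\sqrt{1-\Delta^2}\,|aa'|$, and the second from $1-\rho_e\ge\Delta^2/2$.

For $x\in S$ put $Q_x=B(x,R)$, and let $w\in Q_x$. The $h$ vertical edges above $w$ are active. Let $q$ be the sum of $q_e(f)$ over them, and let $a$ be the minimum of $f^2$ over their endpoints. By \eqref{eq:edge}, $\Delta(f(w)^2-a)\le q$ and $h\Delta^2a\le q$. Hence $\Delta f(w)^2\le(1+\eps)q$. The same holds for the $h$ edges below $w$. Adding the two bounds gives
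\[
\frac\Delta Df(w)^2\le\frac{1+\eps}{2D}\sum_{e\text{ on the vertical line through }w}q_e(f).
\]
Each cube $Q_x$ meets $b$ vertical lines, and different cubes meet different lines. Averaging over $w\in Q_x$ and summing over $x$, we obtain
\begin{equation}\label{eq:lines}
\frac{b\Delta}D\sum_{x\in S}(f_{Q_x})^2\le(1+\eps)\cQ_F(f).
\end{equation}

Let $\mu=(1-3\eps)b\Delta/D$ and $V=\mu\sum_{x\in S}\bar e_{B_x}$. Since $\mu\le C\log(1/\Delta)$, we have $\mu L^{1-d}\to0$. Lemma~\ref{lem:hardy} and \eqref{eq:lines} give
\[
\sum Vf^2\le(1+\eps)\mu\sum_{x\in S}(f_{Q_x})^2+C\mu L^{1-d}\cE(f)\le\big((1+\eps)^2(1-3\eps)+o(1)\big)\cQ_F(f).
\]
For large $N$ the right side is at most $\cQ_F(f)$, so Lemma~\ref{lem:FK} applies. On $\mathcal N$ there are $e^{O(\log N)}$ possible values of $\bar X_s$. Hence $E[e^{A_s(V)};\mathcal N]\le e^{o(\Lambda)}$. On the event in the statement,
\[
A_s(V)\ge\mu(1-2\eps)^2uJ\ge(1-8\eps)u\Lambda/D.
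\]
Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The number of jumps by time $s$ is independent of the jump chain, and lies in $[t,3t]$ with probability at least $1/2$. Thus
\[
P[T_N\le t]\le2P[\mathcal N,\ \bar X_{[0,s]}\text{ disconnects }\EE].
\]
On the latter event, Lemma~\ref{lem:geom}(i) applies to at least $J-2$ columns. So either some $S\in\mathcal S_{\lceil\eps J\rceil}$ consists of bad centres, or some $S\in\mathcal S_{\lceil(1-2\eps)J\rceil}$ consists of centres satisfying \eqref{eq:heavy}.

For a given $S$ of the first kind, apply Proposition~\ref{prop:LR} conditionally on the sets $\J_y$. Then average over these independent sets with Lemma~\ref{lem:rare}. The resulting bound is $(Ce^{-L^c})^{\eps J}$, and $JL^c/\Lambda\to\infty$ by \eqref{eq:J}. Lemmas~\ref{lem:count} and~\ref{lem:heavy} now give
\[
P[T_N\le t]\le\exp\big(6D\eps\Lambda-(1-8\eps)u\Lambda/D+o(\Lambda)\big).
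\]
Insert this in \eqref{eq:reduce}, noting that $\Delta^3t\ge N^d\gg\Lambda$ and $\log N=o(\Lambda)$. Finally let $\eps\downarrow0$ and $u\uparrow u_*$.
\end{proof}

\section{Disconnection by a tilted walk}\label{sec:lower}

In this section we prove the matching bound for polynomially small drifts.

\begin{proposition}\label{prop:lower}
If $\Delta\le N^{-1/40}$ and $\Lambda/\log N\to\infty$, then for some $C=C(d)$,
\[
P[T_N\le CN^d/\Delta]\ge\exp\big(-(u_*/D+o(1))\Lambda\big).
\]
\end{proposition}

Let $\widetilde p$ be the kernel of the walk that has no drift on levels $|z|\le r$ and drift $\Delta$ towards level $0$ elsewhere. It is reversible for the measure
\[
\pi(y,z)=\pi(z)=\begin{cases}1,&|z|\le r,\\(1+\Delta)^{-1}e^{-2\theta(|z|-r-1)},&|z|>r,\end{cases}
\]
whose total mass is $\Pi=N^d(2r+1+1/\Delta)$. Since $r\Delta\to0$, both $\pi(z)$ and the conductances of the edges at height $z$ are comparable to $e^{-2\theta|z|}$. Let $\widetilde\cE$ be the Dirichlet form of $\widetilde p$ in $\ell^2(\pi)$. Let $\widetilde P$ and $\widetilde E$ refer to the continuous-time chain started from $\pi/\Pi$.

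\begin{lemma}\label{lem:spectral}
Fix $K>0$ and $\eps\in(0,1)$, and put $\mu=K\log N$. Under the assumptions of Proposition~\ref{prop:lower}, for large $N$, all $x$ on level $0$ and all $s\ge0$,
\[
\widetilde E\big[e^{-\mu A_s(\bar e_{B_x})}\big]\le e^{-(1-\eps)\mu s/\Pi}.
\]
\end{lemma}

\begin{proof}
By the Feynman--Kac formula and the spectral theorem, it suffices to show that for $f\in\ell^2(\pi)$,
\begin{equation}\label{eq:spectral}
(1-\eps)\frac\mu\Pi\,\pi(f^2)\le\widetilde\cE(f)+\mu\,\bar e_{B_x}(f^2).
\end{equation}
Put $\bar f=\pi(f)/\Pi$. The chain is the product of a walk on $\T$, with spectral gap at least $cN^{-2}$, and a birth-and-death chain, with spectral gap at least $c\Delta^2$ by Cheeger's inequality. Therefore
\begin{equation}\label{eq:gap}
\Pi^{-1}\pi\big((f-\bar f)^2\big)\le C\Pi^{-1}(N^2+\Delta^{-2})\widetilde\cE(f)\le C(\Delta+\Lambda^{-1})\widetilde\cE(f).
\end{equation}

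We next compare $f$ on $B_x$ with $\bar f$, in three steps. Let $R=\lfloor\min(N/3,1/\Delta)\rfloor$ and $Q=B(x,R)$, and let $Q'\subset\T$ be the base of $Q$. Let $\bar\pi\le\Delta\pi$ be the probability measure on $\Z$ proportional to $\pi$, and put $\hat f(y)=\sum_z\bar\pi(z)f(y,z)$.

First, Lemma~\ref{lem:hardy} gives $\bar e_{B_x}((f-f_Q)^2)\le CL^{1-d}\widetilde\cE(f)$.

Second, let $\widetilde\cE_y$ be the part of $\widetilde\cE$ carried by the vertical line over $y$. For $|z|\le R$, the resistance along this line between heights $z$ and $z'$ is at most $C\Delta^{-1}e^{2\theta|z'|}$. As $\sum_{z'}\bar\pi(z')e^{\theta|z'|}\le C$, we get $(f(y,z)-\hat f(y))^2\le C\Delta^{-1}\widetilde\cE_y(f)$. Averaging over $Q$ gives $(f_Q-\hat f_{Q'})^2\le C(\Delta R^d)^{-1}\widetilde\cE(f)$.

Third, effective resistances in $\T$ are at most $C\log N$, because $d\ge2$. With Jensen's inequality,
\[
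(\hat f_{Q'}-\bar f)^2\le C\log N\sum_{y\sim y'}(\hat f(y)-\hat f(y'))^2\le C\Delta\log N\,\widetilde\cE(f).
\]

Altogether,
\begin{equation}\label{eq:three}
\bar e_{B_x}\big((f-\bar f)^2\big)\le C\big(L^{1-d}+\Lambda^{-1}+\Delta\log N\big)\widetilde\cE(f).
\end{equation}
The coefficients on the right of \eqref{eq:gap} and \eqref{eq:three} are $o(1/\mu)$. Moreover,
\[
\Pi^{-1}\pi(f^2)=\bar f^2+\Pi^{-1}\pi\big((f-\bar f)^2\big),\qquad(1-\eps)\bar f^2\le\bar e_{B_x}(f^2)+\eps^{-1}\bar e_{B_x}\big((f-\bar f)^2\big).
\]
This proves \eqref{eq:spectral}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $u_*<u<u'<2u_*$ and $\eps\in(0,1/10)$ with $(1+\eps)u<(1-\eps)u'$. Put $s=u'\Pi$. Let $\mathcal D$ be the event that by time $s$ the walk has made at most $2s$ jumps and has disconnected $\EE$. We claim that $\widetilde P[\mathcal D]\to1$.

The starting height satisfies $|z|>r$ with high probability, since $r\Delta\to0$. Given this, Proposition~\ref{prop:LR} and Lemma~\ref{lem:rare} show that level $0$ has a leaky point with probability at most $CN^de^{-L^c}$. This tends to $0$ because $L\ge N^c$. By Lemma~\ref{lem:spectral} with $K$ large, each $x$ on level $0$ satisfies
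\[
\widetilde P\big[A_s(\bar e_{B_x})\le(1+\eps)u\big]\le e^{-\mu((1-\eps)u'-(1+\eps)u)}\le N^{-d-1}.
\]
The claim follows from Lemma~\ref{lem:geom}(ii).

Let $H$ be the relative entropy, on the time interval $[0,s]$, of $\widetilde P$ with respect to the biased walk started from $\pi/\Pi$. Then
\[
H=u'\sum_x\pi(x)\sum_{x'}\widetilde p(x,x')\log\frac{\widetilde p(x,x')}{p(x,x')}.
\]
The inner sum is $0$ for $z<-r$, is $O(\Delta^2)$ for $|z|\le r$, and is $2\theta\Delta/D$ for $z>r$. The last region has $\pi$-mass $N^d/(2\Delta)$. Hence $H=u'N^d(\theta/D+O(r\Delta^2))\sim u'\Lambda/D$.

For the biased walk, the probability of $\mathcal D$ does not depend on the starting point. The entropy inequality \cite[p.~76]{DS89} therefore gives
\[
P[T_N\le2s]\ge P[\mathcal D]\ge\widetilde P[\mathcal D]\exp\Big(-\frac{H+1/e}{\widetilde P[\mathcal D]}\Big).
\]
Since $2s\le5u_*N^d/\Delta$ for large $N$, we conclude by letting $u'\downarrow u_*$.
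\end{proof}

\section{Comparison of cylinders of different sizes}\label{sec:glue}

In this section the drift need not be small. Define
\[
\sigma_N(\Delta)=-N^{-d}\log P[T_N\le N^{d+1/4}].
\]
By \eqref{eq:trivial}, $0\le\sigma_N\le\log(2D)$.

\begin{proposition}\label{prop:glue}
For $\Delta_0<1$ there is $C=C(d,\Delta_0)$ such that for all $\Delta\le\Delta_0$, $n\ge C$ and $N\ge n^2$,
\[
\sigma_N(\Delta)\le\sigma_n(\Delta)+Cn^{-1/8}.
\]
\end{proposition}

The \emph{weight} of a finite path is the product of its transition probabilities, and the weight of a family of paths is the sum of their weights. Each step has weight at least $(1-\Delta_0)/(2D)$. Put $t=\lfloor n^{d+1/4}\rfloor$. We call a family of paths in $\EE_n$ \emph{large} if its weight is at least
\[
\exp\big(-n^d\sigma_n(\Delta)-Cn^{d-1/8}\big),
\]
where $C$ may increase a bounded number of times. The \emph{top component} of a path is the component of the complement of its range that contains all sufficiently high levels.

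\subsection{Closing the paths}

\begin{lemma}\label{lem:loops}
There is a large family of loops in $\EE_n$, rooted at $0$ and of length at most $2t$, whose ranges disconnect $\EE_n$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a path of $t$ steps whose range disconnects $\EE_n$. Partition $\Z$ into intervals of $h=\lceil n^{3/2}\rceil$ levels. In each interval, choose a level $z$ that contains at most $(t+1)/h\le2n^{d-5/4}$ points of $\gamma$.

Join two independent uniform points of this level by changing one coordinate at a time. The joining path lies in $d$ coordinate lines, each uniform among the $n^{d-1}$ lines of its direction. It therefore meets $\gamma$ with probability at most $2dn^{-1/4}$. Consequently the level has a connected subset $G_z$, disjoint from $\gamma$, that misses at most $2dn^{d-1/4}$ of its points.

The set $G_z$ lies in the top component of $\gamma$ for high $z$ and outside it for low $z$. Hence there are chosen levels $a<a'\le a+2h$ such that $G_a$ and $G_{a'}$ cannot be joined without meeting $\gamma$. Let $\gamma'$ be the part of $\gamma$ between its first and last visits to $\T\times[a,a']$. The range of $\gamma'$, together with the points of levels $a$ and $a'$ outside $G_a\cup G_{a'}$, disconnects $\EE_n$. Indeed, a path between the two ends that avoids this set would cross $\T\times[a,a']$ from $G_a$ to $G_{a'}$ without meeting $\gamma$.

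On each of the two levels, the missing points can be visited by a tour through a grid of mesh about $n^{1/8}$, with a detour to each point. This takes at most
\[
C\big(n^{d+(1-d)/8}+n^{1/8}n^{d-1/4}\big)\le Cn^{d-1/8}
\]
steps. Also $h\le Cn^{d-1/8}$. Thus $\gamma'$ can be completed to a disconnecting loop by appending at most $Cn^{d-1/8}$ steps.

Take a union bound over the initial and final times of $\gamma'$, and use translation invariance. For some $j\le t$, the paths of length $j$ from $0$ that admit such a completion have weight at least $(t+1)^{-2}P[T_n\le t]$. Fix one completion for each of them. The resulting loops are distinct and form a large family.
\end{proof}

Let $\W\subset\EE_n$ be the set of points with at least one horizontal coordinate equal to $0$. We refer to $\W$ as the \emph{walls}. The \emph{type} of a loop consists of the ordered list of its steps that have an endpoint in $\W$, together with the intersection of $\W$ with its top component.

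\begin{lemma}\label{lem:type}
There is a large family $\mathcal F$ of disconnecting loops in $\EE_n$, rooted at $0$ and of length at most $3t$, that all have the same type and visit $\W$ at most $Cn^{d-3/4}$ times.
\end{lemma}

\begin{proof}
Each vertex lies in at most a fraction $d/n$ of the horizontal translates of $\W$. So each loop of Lemma~\ref{lem:loops} visits some translate at most $d(2t+1)/n$ times. Among the $n^d$ translates, one serves a large subfamily. Translate this subfamily so that the chosen translate becomes $\W$. Then move the root back to $0$, by adding a fixed horizontal path of at most $dn$ steps at the beginning and its reversal at the end.

We obtain a large family of loops with at most $v=Cn^{d-3/4}$ visits to $\W$. There are at most $e^{Cv\log n}$ possible lists of steps. The list determines the visited part of $\W$. Since $\W$ is connected, its unvisited part has at most $2Dv+1$ components, and the top component meets $\W$ in a union of these. So there are at most $e^{Cv\log n}$ types, and one of them gives a large family.
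\end{proof}

\subsection{Gluing the loops}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
Write $N=kn+j$ with $0\le j<n\le k$. We first work in the cover $\EE_{kn}$ of $\EE_n$. The preimage of $\W$, which we also call the walls, cuts it into the blocks $(nv+\{1,\dots,n-1\}^d)\times\Z$, for $v\in(\Z/k\Z)^d$. Choose a loop $\gamma^v\in\mathcal F$ for each $v$.

\emph{A disconnecting set.} Define $K,\mathcal T\subset\EE_{kn}$ as follows. On block $v$ they are copies of the range of $\gamma^v$ and of its top component, respectively. On the walls they are the preimages of the corresponding subsets of $\W$, which depend only on the type. No edge joins two different blocks, so every neighbour of $\mathcal T$ lies in $\mathcal T\cup K$. Since $\mathcal T$ contains all high levels and misses all low ones, $K$ disconnects $\EE_{kn}$.

\emph{A path covering it.} Cut $\gamma^v$ at its visits to $\W$ into pieces $\beta^v_1,\dots,\beta^v_q$, where $q$ depends only on the type. If a piece is an excursion away from $\W$, lift it so that its interior lies in block $v$. If it is a step inside $\W$, lift it to the translate by $nv$ of a fixed lift. The lifted piece $\beta_i^v$ runs from $a_i+nv$ to $a_i'+nv$. Here $a_i$ and $a_i'$ depend only on the type, and $a_i'$ and $a_{i+1}$ have the same image in $\EE_n$, with indices taken modulo $q$.

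Each lifted piece $\beta^v_i$ is thus followed by exactly one lifted piece $\beta^{v'}_{i+1}$. This defines a permutation of the pairs $(i,v)$ that depends only on the type. Each of its cycles is a loop through some point $(nv,0)$, and together these loops cover $K$.

Take a fixed path from $0$ that runs inside the walls on level $0$, has at most $nk^d$ steps, and visits every point $(nv,0)$. Insert each of the loops into it, at a place determined by the type. We obtain a path $\Gamma$ that covers $K$, has length at most $Ctk^d$, and visits the walls at most $Cn^{d-3/4}k^d$ times. Its weight is at least $(2D)^{-nk^d}$ times the product of the weights of the $\gamma^v$. The family $(\gamma^v)$ is recovered by cutting $\Gamma$ at its visits to the walls.

\emph{Passage from $kn$ to $N$.} Take a surjection $\Z/N\Z\to\Z/kn\Z$ that preserves the cyclic order and fixes $0$. Choose it so that $j$ of the $k$ multiples of $n$ have two adjacent preimages and all other points have one. Applying it to each horizontal coordinate gives a map $\Phi:\EE_N\to\EE_{kn}$. This map preserves heights and sends neighbours to neighbours or to the same point. Hence $\Phi^{-1}(K)$ disconnects $\EE_N$.

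The fibres of $\Phi$ are horizontal cubes with at most $2^d$ vertices, and they are singletons off the walls. Using a fixed rule, replace each visit of $\Gamma$ to a wall vertex by a tour of its fibre, of bounded length, that ends next to the following fibre. This gives a path $\Gamma'$ from $0$ that covers $\Phi^{-1}(K)$. It determines $\Gamma$, and it has at most $Cn^{d-3/4}k^d$ additional steps. Its length is at most $Cn^{1/4}N^d\le N^{d+1/4}$.

Summing over all families $(\gamma^v)$, the disconnecting paths from $0$ in $\EE_N$ of length at most $N^{d+1/4}$ have weight at least $\exp(-k^d(n^d\sigma_n(\Delta)+Cn^{d-1/8}))$. Those of any one length have weight at most $P[T_N\le N^{d+1/4}]$. Take logarithms and use $kn\le N$.
\end{proof}

\section{The window $N^d\Delta=O(\log N)$}\label{sec:window}

In this window $T_N$ is polynomial in $N$, so Proposition~\ref{prop:reduce} is too crude. Instead we compare $T_N$ with the maximal occupation time of a level. This is the strategy of \cite{LLW24}, where an extension to drifts $N^{-d}\log^\beta N$ is announced without proof. The tools above give a short argument.

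\begin{proposition}\label{prop:window}
If $\Lambda\to\infty$ and $\Lambda=O(\log N)$, then $\log(\Delta^2T_N)/\Lambda\to u_*/D$ in probability.
\end{proposition}

Fix $a>0$ and put $s=\Delta^{-2}e^{a\Lambda/D}$. Then $s\le N^C$ and $L\ge N^c$. With high probability, $\bar X$ makes between $s/2$ and $2s$ jumps by time $s$. Let $\ell_z$ be $N^{-d}$ times the time spent on level $z$ up to time $s$.

\begin{lemma}\label{lem:1d}
If $0<a'<a<a''$, then with high probability $a'\le\max_{z>r}\ell_z\le\max_z\ell_z\le a''$.
\end{lemma}

\begin{proof}
Put $H=s\Delta/D$ and $h=N^d$, so that $H/h=e^{a\Lambda/D}/(D\Lambda)\to\infty$. The height is a martingale plus the drift term, and $s\Delta^2\to\infty$. So with high probability it stays below $2H$ up to time $s$ and exceeds $H/2$ at time $s$. It also stays above $-h$ with probability $1-e^{-2\theta h}\to1$.

For $i\ge1$, consider the time spent on level $ih$ before level $(i+1)h$ is reached. These times are independent and exponential with rate $(\Delta/D)(1-e^{-2\theta h})^{-1}$. Each exceeds $a'N^d$ with probability $e^{-(a'+o(1))\Lambda/D}$. At least $H/(3h)$ of them are completed by time $s$, which proves the lower bound.

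For the upper bound, we may start the walk on level $-h$ and run it forever, since this stochastically increases the occupation times. For $z\ge-h$, let $\xi_z$ be the number of jumps from level $z+1$ to level $z$. Then $P[\xi_z\ge k]=e^{-2\theta k}$ for integers $k\ge0$. Given $(\xi_{z'})_{z'\le z}$, the variable $\xi_{z+1}$ is a sum of $\xi_z+1$ independent geometric variables with mean $e^{-2\theta}$; this is the branching structure of \cite{KKS75}. So $e^{2\theta z}\xi_z$ is a submartingale in $z$.

Let $\lambda=2\theta(1-\eps)$, so that $E[e^{\lambda\xi_z}]\le1/\eps$. Let $[z_0,z_1]$ have length at most $\eps/\theta$, and let $k=(1-\eps)a''N^d/(2D)$. Doob's inequality for $\exp(\lambda e^{2\theta(z-z_1)}\xi_z)$ gives
\[
P\Big[\max_{z_0\le z\le z_1}\xi_z\ge k\Big]\le\eps^{-1}\exp(-\lambda e^{-2\eps}k)\le\eps^{-1}e^{-(1-4\eps)a''\Lambda/D}.
\]
We can cover $[-h,2H]$ by $Ce^{a\Lambda/D}$ such intervals. If $\eps$ is small, then with high probability $\xi_z<k$ throughout $[-h,2H]$.

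The number of sojourns on level $z>-h$ is $\xi_{z-1}+\xi_z+1$. Their durations are exponential with mean $D$, independent of each other and of the sequence of levels visited. The sum of at most $2k+1$ of them exceeds $a''N^d$ with probability at most $e^{-cN^d}$. A union bound over $z$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:regular}
Fix $\eps>0$. With high probability, all $x=(y,z)$ with $|z|\le3s$ satisfy
\[
A_s(\bar e_{B_x})\le(1+\eps)\ell_z+\eps,\qquad\ell_z\le(1+\eps)A_s(\bar e_{B_x})+\eps.
\]
\end{lemma}

\begin{proof}
Let $\mu_1=\bar e_{B_x}$, let $\mu_2$ be the uniform probability on level $z$, and let $\Sigma=\T\times[z-N,z+N]$. The Poincar\'e inequality gives $\sum_\Sigma(f-f_\Sigma)^2\le CN^2\cE(f)$. We claim that
\[
\mu_i\big((f-f_\Sigma)^2\big)\le CL^{1-d}\cE(f),\qquad i=1,2.
\]
For $i=1$, use Lemma~\ref{lem:hardy} with $Q=B(x,\lfloor N/3\rfloor)$, together with $(f_Q-f_\Sigma)^2\le CN^{1-d}\cE(f)$. For $i=2$, put $\phi=f-f_\Sigma$. On each vertical segment of $\Sigma$ we have $\phi(z)^2\le CN^{-1}\sum\phi^2+CN\sum(\nabla\phi)^2$, and we average over the segments.

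It follows that $\mu_i(f^2)\le(1+\eps)\mu_j(f^2)+CL^{1-d}\cE(f)$ for $\{i,j\}=\{1,2\}$. For large $N$, Lemma~\ref{lem:FK} therefore applies with $F=\emptyset$ and $V=(\log N)^2(\mu_i-(1+\eps)\mu_j)$. Hence the probability that there are at most $2s$ jumps and $A_s(\mu_i)>(1+\eps)A_s(\mu_j)+\eps$ is at most $N^Ce^{-\eps(\log N)^2}$. Sum over $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
Let $a<u_*$. Choose $a<a''<u<u_*$ and $\eps$ with $(1+\eps)a''+\eps<(1-2\eps)u$. Take two columns whose tubes are disjoint and avoid $0$. By Proposition~\ref{prop:LR} and Lemma~\ref{lem:rare}, with high probability they have no bad centre with $|z|\le3s$. By Lemmas~\ref{lem:1d} and~\ref{lem:regular}, with high probability none of these centres satisfies \eqref{eq:heavy}. One of the two tubes avoids $\bar X_s$. Lemma~\ref{lem:geom}(i) thus gives $T_N\ge s/2$ with high probability.

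Let $u_*<a<2u_*$. Choose $u_*<u<a'<a$ and $\eps$ with $a'-\eps>(1+\eps)^2u$. With high probability no point with $r<z\le3s$ is leaky. By Lemmas~\ref{lem:1d} and~\ref{lem:regular}, with high probability one of these levels has $A_s(\bar e_{B_x})>(1+\eps)u$ at all its points. Lemma~\ref{lem:geom}(ii) gives $T_N\le2s$ with high probability.
\end{proof}

\section{Denouement}\label{sec:end}

We first complete the analysis of small drifts.

\begin{proposition}\label{prop:small}
If $\Delta\to0$ and $\Lambda/\log N\to\infty$, then $I_N/\Lambda\to u_*/D$.
\end{proposition}

\begin{proof}
The lower bound is Proposition~\ref{prop:upper}. If $\Delta\le N^{-1/40}$, the upper bound follows from Proposition~\ref{prop:lower}. Otherwise, put $n=\lfloor\Delta^{-16}\rfloor$, so that $n\to\infty$ and $n^2\le N$. The pairs $(n,\Delta)$ satisfy the hypotheses of Proposition~\ref{prop:lower}, and $C/\Delta\le n^{1/4}$. So $\sigma_n(\Delta)\le(u_*/D+o(1))\Delta$. By Proposition~\ref{prop:glue},
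\[
N^{-d}I_N\le\sigma_N(\Delta)\le\sigma_n(\Delta)+C\Delta^2\le(u_*/D+o(1))\Delta.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sigma}
The functions $N^{-d}I_N$ converge, uniformly on compact subsets of $(0,1)$, to a positive and locally Lipschitz function $\sigma$ that satisfies \eqref{eq:slope}.
\end{proposition}

\begin{proof}
For fixed $\Delta$, Proposition~\ref{prop:glue} gives $\limsup_N\sigma_N(\Delta)\le\liminf_n\sigma_n(\Delta)$. So $\sigma(\Delta)=\lim_N\sigma_N(\Delta)$ exists.

Now let $\Delta$ range over a compact subset of $(0,1)$. Put $t=KN^d$, with the integer $K$ so large that the error term in \eqref{eq:reduce} is at most $(2D)^{-N^d}$. By \eqref{eq:trivial} and \eqref{eq:reduce},
\[
P[T_N\le t]\le P[T_N\le N^{d+1/4}]\le e^{-I_N}\le2N^{5d}P[T_N\le t].
\]
Thus $N^{-d}I_N$, $\sigma_N$ and $-N^{-d}\log P[T_N\le t]$ differ by $o(1)$, uniformly in $\Delta$. The last of these is Lipschitz in $\Delta$, uniformly in $N$, because the logarithm of the weight of a path of $t$ steps is $Ct$-Lipschitz. This gives uniform convergence and the Lipschitz property. Taking $t=N^d-2$ in \eqref{eq:reduce} and using \eqref{eq:trivial}, we get $\sigma(\Delta)\ge c\Delta^3>0$.

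Finally, let $\Delta_k\to0$. Choose $N_k\to\infty$ such that $N_k^d\Delta_k\ge k\log N_k$ and $|N_k^{-d}I_{N_k}(\Delta_k)-\sigma(\Delta_k)|\le\Delta_k/k$. Proposition~\ref{prop:small}, applied to the pairs $(N_k,\Delta_k)$, gives $\sigma(\Delta_k)/\Delta_k\to u_*/D$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:alpha}, \ref{thm:main} and~\ref{thm:exp}]
Let $(\Delta_N)$ be as in Theorem~\ref{thm:main}. Every subsequence has a further subsequence along which one of the following holds:
\begin{enumerate}
\item[(1)] $\Delta_N$ converges to a point of $(0,1)$;
\item[(2)] $\Delta_N\to0$ and $\Lambda/\log N\to\infty$;
\item[(3)] $\Lambda=O(\log N)$.
\end{enumerate}
In cases (1) and (2), Propositions~\ref{prop:small} and~\ref{prop:sigma} give $I_N\sim N^d\sigma(\Delta_N)\gg\log N$. Since $\log\Delta_N=O(\log N)$, Proposition~\ref{prop:reduce}(ii) yields both \eqref{eq:main} and the exponential limit law. In case (3), \eqref{eq:main} follows from Proposition~\ref{prop:window} and \eqref{eq:slope}. This proves Theorems~\ref{thm:main} and~\ref{thm:exp}. Theorem~\ref{thm:alpha} is the case $\Delta_N=N^{-d\alpha}$ of Theorem~\ref{thm:main}.
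\end{proof}

\begin{remark}
We end with three questions that the argument leaves open.

\textbf{1)} For fixed $\Delta$ we have no formula for $\sigma(\Delta)$. Is $\sigma$ increasing, and what is the next term in \eqref{eq:slope}?

\textbf{2)} The limit $\Delta_N\to1$, in which the walk loses the ability to move down, is not covered. Lemma~\ref{lem:loops} uses downward steps to close the paths.

\textbf{3)} We expect the exponential law to hold also when $N^d\Delta_N\to\infty$ with $N^d\Delta_N=O(\log N)$. In this window we have proved only \eqref{eq:main}.
\end{remark}

\end{document}
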